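\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=160mm,top=30mm,bottom=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\tbs}{{2^*}}
\newcommand{\pt}{\partial}
\newcommand{\vare}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the sharp scattering threshold\\ for the mass-energy double critical NLS}
\author{Claude}
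\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Luo's scattering theorem for the equation
\[
i\pt_t u+\Delta u\pm|u|^{\frac4d}u\pm|u|^{\frac4{d-2}}u=0
\]
in $H^1(\R^d)$, $d\ge3$, treating the four choices of signs together. Like the original proof, ours starts from the known theory of the two pure power equations. It uses no profile decomposition, no induction on mass and energy, no minimal blow-up solution and no stability theory for the combined equation. Instead we follow one scalar quantity along a single solution: the largest mass carried by a unit ball. While this quantity is small, the solution obeys spacetime bounds. An interaction Morawetz estimate makes it small on arbitrarily long time intervals, and a weak limit argument shows that it eventually stays small.
\end{abstract}

\section{Introduction and main results}

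We consider the long time behavior of solutions to the mass-energy double critical NLS
\begin{equation}\label{DCNLS}\tag{DCNLS}
i\pt_t u+\Delta u+F(u)=0,\qquad F(u):=\mu_1|u|^{\frac4d}u+\mu_2|u|^{\frac4{d-2}}u,
\end{equation}
on $\R\times\R^d$, where $d\ge3$ and $\mu_1,\mu_2\in\{\pm1\}$. The sign $+1$ is focusing. With $p:=2+\frac4d$ and $\tbs:=2+\frac4{d-2}$, the mass, the Hamiltonian and the virial are
\begin{align*}
\mM(f)&:=\|f\|_2^2,\\
\mH(f)&:=\frac12\|\nabla f\|_2^2-\frac{\mu_1}{p}\|f\|_p^p-\frac{\mu_2}{\tbs}\|f\|_\tbs^\tbs,\\
\mK(f)&:=\|\nabla f\|_2^2-\mu_1\frac{d}{d+2}\|f\|_p^p-\mu_2\|f\|_\tbs^\tbs.
\end{align*}
The first two are conserved by the flow.

At very large and very small length scales, \eqref{DCNLS} is modeled by the mass-critical and the energy-critical NLS
\begin{align}
i\pt_t v+\Delta v+\mu_1|v|^{\frac4d}v&=0,\label{mc}\\
i\pt_t v+\Delta v+\mu_2|v|^{\frac4{d-2}}v&=0,\label{ec}
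\end{align}
respectively. In the defocusing case all solutions of these equations scatter \cite{Dodson12,CKSTT08,RV,Visan}. In the focusing case, solutions of \eqref{mc} scatter below the mass of the positive radial ground state $Q$ of $-\Delta Q+Q=Q^{p-1}$ \cite{Dodson15}. For \eqref{ec} the threshold is given by
\[
W(x):=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-\frac{d-2}2}\quad\text{and the energy}\quad
\mH^*(f):=\frac12\|\nabla f\|_2^2-\frac1\tbs\|f\|_\tbs^\tbs,
\]
see \cite{KM,KV,Dodson19}. Theorem \ref{pure} below states these results in the form we use.

For the combined equation, Zhang \cite{Zhang} and Tao, Visan and Zhang \cite{TVZ} proved global well-posedness when $\mu_2=-1$. The latter paper also gives scattering for $\mu_1=\mu_2=-1$, conditionally on the mass-critical result later proved in \cite{Dodson12}. Radial data in the regime $\mu_1=-1$, $\mu_2=1$ were treated in \cite{CMZ,LuoRadial}. For $\mu_1=\mu_2=1$, Soave \cite{Soave} constructed ground states at the level
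\[
m_c:=\inf\{\mH(f):f\in H^1(\R^d),\ \mM(f)=c,\ \mK(f)=0\},\qquad 0<c<\mM(Q).
\]
Luo \cite{Luo} then obtained the sharp scattering thresholds in all regimes. His proof follows the Kenig--Merle scheme and rests on a double track profile decomposition, which interlaces the $L^2$- and $\dot H^1$-decompositions. This machinery also underlies the recent study of the threshold dynamics in \cite{AMMZ}.

\subsubsection*{Main results}

Our purpose is to prove the main theorem of \cite{Luo} by a direct argument.

\begin{theorem}\label{main}
Let $d\ge3$ and $u_0\in H^1(\R^d)$. If $d=3$ and $\mu_2=1$, assume that $u_0$ is radial. Let $u$ be the maximal solution of \eqref{DCNLS} with $u(0)=u_0$.
\begin{itemize}
\item[(i)] If $\mu_1=\mu_2=-1$, then $u$ is global and scatters.
\item[(ii)] If $\mu_1=1$ and $\mu_2=-1$, then $u$ is global. It scatters if $\mM(u_0)<\mM(Q)$.
\item[(iii)] If $\mu_1=-1$, $\mu_2=1$, $\mH(u_0)<\mH^*(W)$ and $\mK(u_0)>0$, then $u$ is global and scatters.
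\item[(iv)] If $\mu_1=\mu_2=1$, $\mM(u_0)<\mM(Q)$, $\mH(u_0)<m_{\mM(u_0)}$ and $\mK(u_0)>0$, then $u$ is global and scatters.
\end{itemize}
\end{theorem}

Apart from textbook material, we quote only the spacetime bounds for \eqref{mc} and \eqref{ec}, which are also the starting point of \cite{Luo}, and the Tao--Visan stability theorem for \eqref{ec}. The only result on \eqref{DCNLS} that we quote is local well-posedness.

\begin{remark}
Radial symmetry serves only to make Theorem \ref{pure}(ii) available for $d=3$. A recent preprint of Su and Zhao \cite{SuZhao} proves scattering below $W$ for non-radial data in $\dot H^1(\R^3)$. Given the bound of Theorem \ref{pure}(ii) for such data, our proof needs no symmetry. We do not rely on this.
\end{remark}

\begin{remark}
We work with one solution at a time. The induction in \cite{Luo} also yields global spacetime bounds that are uniform in the data. These are not part of Theorem \ref{main}, and we do not claim them.
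\end{remark}

\subsubsection*{Roadmap for the proof}

The argument is organized around the function
\[
\Lambda(t):=\sup_{z\in\R^d}\|u(t)\|_{L^2(B_1(z))}
\]
and has three steps.
\begin{itemize}
\item[(A)] There are $\eta,L>0$ such that the critical spacetime norms of $u$ are at most $L$ on every interval on which $\Lambda\le\eta$ (Proposition \ref{propA}).
\item[(B)] The time averages of $\Lambda^4$ tend to zero (Proposition \ref{propB}).
\item[(C)] If these spacetime norms are bounded on intervals $[a_n,b_n]\subset[0,\infty)$ whose lengths tend to infinity, then $\Lambda(b_n)\to0$ (Proposition \ref{propC}).
\end{itemize}
By (B), there are arbitrarily long intervals on which $\Lambda<\eta$. By (A) and (C), $\Lambda$ cannot return to the level $\eta$ after a sufficiently long one. Then (A) gives scattering.

Step (A) handles the two critical powers without separating frequencies. We compare the \emph{whole} solution with both pure power equations, one after the other. A bound in $L^p_{t,x}$ gives a bound at the $\dot H^1$ level by comparison with \eqref{ec} on finitely many subintervals. At the $L^2$ level the energy-critical term is then small with $\Lambda$, and comparison with \eqref{mc} improves the $L^p_{t,x}$ bound.

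Several ideas come from earlier work. Viewing the combined equation as a perturbation of the pure power ones is due to \cite{Zhang,TVZ}, and Lemma \ref{ec comparison} is a variant of their argument. In the double critical case, \cite{TVZ} compares low and high frequencies separately and uses a global Morawetz bound that requires defocusing signs. The interaction Morawetz method goes back to \cite{CKSTT04}. Step (B) is a shortened form of the focusing estimates of Dodson \cite{Dodson15} and Dodson and Murphy \cite{DM}, from which we take the averaging over radii. We avoid their Galilean boosts by discarding a nonnegative square and applying coercivity to $|u|$. The square is of the type found by Planchon and Vega \cite{PV}, and the passage to $|u|$ is also used in \cite{SuZhao}.

The plan of combining a Morawetz estimate with a scattering criterion is that of \cite{DM}. It was applied to combined mass-supercritical powers in \cite{XZ,BDF}. The criterion of \cite{DM} makes the contribution of the distant past small in a critical norm by interpolation, which fails at the mass-critical endpoint. Steps (A) and (C) replace it. In (C) we use a Duhamel formula without linear part, a device known from \cite{Tao,TVZmin}.

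\subsubsection*{Outline of the paper}

Section \ref{sec local} contains the local theory and the quoted results, and Section \ref{sec var} the variational estimates. Global existence and step (A) are proved in Section \ref{sec comp}, and step (B) in Section \ref{sec mor}. Section \ref{sec end} contains step (C) and the proof of Theorem \ref{main}.

\subsection{Notations and definitions}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $r'$ for the conjugate exponent, and $L^r_{t,x}(I):=L^r(I\times\R^d)$. We set
\[
p=\frac{2(d+2)}d,\qquad q:=\frac{2(d+2)}{d-2},\qquad
S(I):=L^p_{t,x}(I)\cap L^q_{t,x}(I),\qquad
X(I):=L^q_tL_x^{\frac{2d(d+2)}{d^2+4}}(I).
\]
Note that $\frac1{p'}=\frac2{d+2}+\frac1p$, and that
\begin{equation}\label{potential}
u\in L^p_{t,x}\iff|u|^{\frac4d}\in L^{\frac{d+2}2}_{t,x},\qquad
u\in L^q_{t,x}\iff|u|^{\frac4{d-2}}\in L^{\frac{d+2}2}_{t,x}.
\end{equation}
Sobolev's inequality gives $\|u\|_{L^q_{t,x}}\lesssim\|\nabla u\|_X$. We use the dispersive estimate $\|e^{it\Delta}f\|_{r'}\lesssim|t|^{-d(\frac1r-\frac12)}\|f\|_r$ for $1\le r\le2$, and the Strichartz estimates for the admissible spaces $L^\infty_tL^2_x$, $L^p_{t,x}$ and $X$, see \cite{Cazenave}.

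A solution on $I$ is a function $u\in C(I;H^1(\R^d))$ that satisfies Duhamel's formula. A global solution scatters if $e^{-it\Delta}u(t)$ converges in $H^1(\R^d)$ as $t\to\pm\infty$. The hypotheses of Theorem \ref{main} are invariant under $u(t)\mapsto\bar u(-t)$, so we only argue forward in time.

\section{Local and stability theories}\label{sec local}

We recall the local theory from \cite{Cazenave} and \cite[Prop.~3.2]{TVZ}. Every $u_0\in H^1(\R^d)$ gives rise to a unique maximal solution of \eqref{DCNLS} on an open interval $I_{\max}=(T_{\min},T_{\max})$. It conserves $\mM$ and $\mH$, it is radial if $u_0$ is, and $u,\nabla u\in L^p_{t,x}(I)\cap X(I)$ for every compact $I\subset I_{\max}$.

The following Gronwall-type estimate will be used three times.

\begin{lemma}\label{gronwall}
Let $I$ be an interval with left endpoint $t_0\ge-\infty$. Suppose that $w,h\in L^p_{t,x}(I)$ and
\[
w(t)=h(t)+\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds,\qquad |G|\le V|w|,\qquad \|V\|_{L^{(d+2)/2}_{t,x}(I)}\le B.
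\]
Then $\|w\|_{L^p_{t,x}(I)}\le C(B)\|h\|_{L^p_{t,x}(I)}$.
\end{lemma}

\begin{proof}
Let $C_0$ be the constant in the inhomogeneous Strichartz estimate $L^{p'}_{t,x}\to L^p_{t,x}$. Divide $I$ by points $t_0<t_1<\dots<t_n$, with $n$ bounded in terms of $B$, so that the norm of $V$ on each piece is at most $(2C_0)^{-1}$. By H\"older, the numbers $y_k:=\|w\|_{L^p_{t,x}((t_0,t_k))}$ satisfy $y_0=0$ and
\[
y_k\le\|h\|_{L^p_{t,x}(I)}+C_0By_{k-1}+\tfrac12y_k.
\]
The claim follows by induction on $k$.
\end{proof}

\begin{lemma}[Persistence of regularity]\label{persistence}
Let $u$ solve \eqref{DCNLS} on an interval $I$ with $t_0=\min I$, and let $\|u\|_{S(I)}\le B$. Then
\[
\|\nabla u\|_{L^p_{t,x}(I)}+\|\nabla u\|_{X(I)}\le C(B)\|u(t_0)\|_{H^1}.
\]
If $I=[t_0,T_{\max})$, then $T_{\max}=\infty$ and $u$ scatters forward in time.
\end{lemma}

\begin{proof}
With $V:=C(|u|^{\frac4d}+|u|^{\frac4{d-2}})$ we have $|F(u)|\le V|u|$ and $|\nabla F(u)|\le V|\nabla u|$. By \eqref{potential}, Lemma \ref{gronwall} applies to $u$ and $\nabla u$ on compact subintervals of $I$. It bounds them in $L^p_{t,x}(I)$, and hence it bounds $F(u)$ and $\nabla F(u)$ in $L^{p'}_{t,x}(I)$. Strichartz now gives the estimate and shows that $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\uparrow\sup I$. If $\sup I$ is finite, then $u(t)$ converges as well and $u$ can be continued.
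\end{proof}

We now state the two large data results on which the proof is based.

\begin{theorem}[Bounds for the pure power equations]\label{pure}
Let $d\ge3$.
\begin{itemize}
\item[(i)] \cite{Dodson12,Dodson15} Let $c>0$, with $c<\mM(Q)$ if $\mu_1=1$. There is $L_1<\infty$ such that every solution $v$ of \eqref{mc} with mass at most $c$ is global and $\|v\|_{L^p_{t,x}(\R)}\le L_1$.
\item[(ii)] \cite{CKSTT08,RV,Visan,KM,KV,Dodson19} Let $B>0$ and $E_*<\mH^*(W)$. There is $L_2<\infty$ with the following property. Let $\|g\|_{H^1}\le B$. If $\mu_2=1$, assume also that $\mH^*(g)\le E_*$, that $\|\nabla g\|_2<\|\nabla W\|_2$, and that $g$ is radial when $d=3$. Then the solution $v$ of \eqref{ec} with datum $g$ is global and $\|v\|_{L^q_{t,x}(\R)}\le L_2$.
\end{itemize}
\end{theorem}

For the uniformity of the bound in the radial focusing case, see also \cite[Sec.~5]{DuyMerle}.

To state the stability theorem for \eqref{ec}, let $P_N$ be the dyadic Littlewood--Paley projectors and put
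\[
[\phi]_T:=\Big(\sum_{N\in2^{\mathbb Z}}\|\nabla P_Ne^{it\Delta}\phi\|_{X([0,T])}^2\Big)^{\frac12}.
\]
We need only that $[\phi]_T$ is nondecreasing in $T$, and that $[\phi]_T\to0$ as $T\downarrow0$ for each $\phi\in H^1$. The latter follows from Strichartz and dominated convergence.

\begin{lemma}[Stability, {\cite[Thm.~1.4]{TV}}]\label{stability}
For every $B>0$ there is $\vare_1>0$ with the following property. Let $I=[t_0,t_1]$ and $g\in H^1$, and let $\tilde u\in C(I;H^1)$ solve $i\pt_t\tilde u+\Delta\tilde u+\mu_2|\tilde u|^{\frac4{d-2}}\tilde u=e$. Suppose that
\begin{gather*}
\|\tilde u\|_{L^\infty_t\dot H^1_x(I)}+\|\tilde u\|_{L^q_{t,x}(I)}+\|g\|_{\dot H^1}\le B,\\
[\tilde u(t_0)-g]_{t_1-t_0}+\|\nabla e\|_{L^2_tL_x^{2d/(d+2)}(I)}\le\vare_1.
\end{gather*}
Then the solution $v$ of \eqref{ec} with $v(t_0)=g$ exists on $I$, and $\|\tilde u-v\|_{L^q_{t,x}(I)}\le\frac12$.
\end{lemma}

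\section{Variational estimates}\label{sec var}

From now on $u\ne0$ is a fixed solution as in Theorem \ref{main}, and
\[
c:=\mM(u_0),\qquad E:=\mH(u_0).
\]
Implicit constants may depend on $d$ and $u_0$, but not on time intervals or on parameters that are still to be chosen. We call the case $\mu_1=1$, $\mu_2=-1$, $c\ge\mM(Q)$ the \emph{large mass case}. There, only global existence has to be proved.

Put $\mJ(f):=\|\nabla f\|_2^2-\mu_1\frac d{d+2}\|f\|_p^p$, so that
\begin{equation}\label{identities}
\mK(f)=\mJ(f)-\mu_2\|f\|_\tbs^\tbs,\qquad \mH(f)=\frac12\mK(f)+\frac{\mu_2}d\|f\|_\tbs^\tbs.
\end{equation}
The sharp Gagliardo--Nirenberg inequality \cite{Weinstein} reads $\frac d{d+2}\|f\|_p^p\le(\mM(f)/\mM(Q))^{\frac2d}\|\nabla f\|_2^2$. Outside the large mass case it gives $\kappa>0$ such that
\begin{equation}\label{GN}
\mJ(f)\ge\kappa\|\nabla f\|_2^2\quad\text{whenever }\mM(f)\le c.
\end{equation}
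The best constant $\mS$ in $\mS\|f\|_\tbs^2\le\|\nabla f\|_2^2$ satisfies \cite{Talenti}
\[
\mS^{\frac d2}=\|\nabla W\|_2^2=\|W\|_\tbs^\tbs=d\,\mH^*(W).
\]

When $\mu_2=1$, let $m$ denote the energy threshold in Theorem \ref{main}. Thus $m=\mH^*(W)$ in (iii) and $m=m_c$ in (iv), and $0<E<m$ by \eqref{identities}. All that we need to know about $m$ is that it is the constant in a Sobolev-type inequality.

\begin{lemma}\label{sobolev}
Let $\mu_2=1$. Then $m\le\mH^*(W)$, and $\mJ(f)\ge(dm)^{\frac2d}\|f\|_\tbs^2$ whenever $\mM(f)\le c$.
\end{lemma}

\begin{proof}
For $\mu_1=-1$ this follows from Sobolev's inequality. Let $\mu_1=1$ and $\mR(f):=\mJ(f)/\|f\|_\tbs^2$. The dilation $f_\lambda:=\lambda^{\frac d2}f(\lambda\,\cdot)$ preserves $\mM$ and $\mR$, and
\[
\mK(f_\lambda)=\lambda^2\mJ(f)-\lambda^\tbs\|f\|_\tbs^\tbs.
\]
By \eqref{GN}, every $f$ of mass $c$ therefore has a dilate with $\mK=0$. If $\mK(f)=0$, then \eqref{identities} gives $\mR(f)=\|f\|_\tbs^{\tbs-2}=(d\,\mH(f))^{\frac2d}$. Hence
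\[
(dm_c)^{\frac2d}=\inf_{\mM(f)=c}\mR(f)=\inf_{0<\mM(f)\le c}\mR(f),
\]
where the second equality holds because $\theta\mapsto\mR(\theta f)$ is decreasing for $\theta>0$. Finally, $\mR(f)\le\|\nabla f\|_2^2/\|f\|_\tbs^2$, and this quotient is unchanged when $f$ is multiplied by a constant. So the infimum is at most $\mS$.
\end{proof}

Define
\[
\mB:=\big\{f\in H^1(\R^d):\ \mM(f)\le c,\ \text{ and }\|f\|_\tbs^\tbs\le dE\text{ if }\mu_2=1\big\}.
\]
This set is weakly closed. Since its definition involves no derivatives, it contains $\chi|f|$ whenever $f\in\mB$ and $\chi$ is a smooth cut-off with $0\le\chi\le1$.

\begin{lemma}\label{trapping}
\begin{itemize}
\item[(i)] Outside the large mass case, there is $\delta>0$ such that $\mK(f)\ge\delta\|\nabla f\|_2^2$ for all $f\in\mB$.
\item[(ii)] In all cases, $u(t)\in\mB$ for $t\in I_{\max}$, and $A:=\sup_{t\in I_{\max}}\|u(t)\|_{H^1}<\infty$.
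\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu_2=-1$. Then (i) follows from $\mK\ge\mJ$ and \eqref{GN}. By H\"older, $\|u\|_p^p\le c^{\frac2d}\|u\|_\tbs^2$. Young's inequality then gives $E\ge\frac12\|\nabla u(t)\|_2^2-C(c)$, which proves (ii).

Let $\mu_2=1$. For $f\in\mB$, Lemma \ref{sobolev} gives
\[
\|f\|_\tbs^\tbs\le(dE)^{\frac2d}\|f\|_\tbs^2\le(E/m)^{\frac2d}\mJ(f).
\]
So (i) holds with $\delta=\kappa(1-(E/m)^{\frac2d})$. If $\mK(u(t))=0$ for some $t$, then $\|u(t)\|_\tbs^\tbs=dE$ by \eqref{identities}. Thus $u(t)\in\mB$, and (i) forces $u(t)=0$, which is false. By continuity, $\mK(u(t))>0$ for all $t$. Now \eqref{identities} shows that $u(t)\in\mB$ and that $\delta\|\nabla u(t)\|_2^2\le\mK(u(t))\le2E$.
\end{proof}

By the equation and Sobolev's inequality, $\pt_tu$ is bounded in $H^{-1}$. Interpolating with the $H^1$ bound, we obtain
\begin{equation}\label{holder}
|\Lambda(t)-\Lambda(s)|\le\|u(t)-u(s)\|_2\lesssim|t-s|^{\frac12}.
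\end{equation}

\section{Comparison with the pure power equations}\label{sec comp}

\subsection{The energy-critical comparison and global existence}

If $\mu_2=1$, fix $E_*$ with $E<E_*<\mH^*(W)$, which is possible by Lemma \ref{sobolev}. Let $\mG$ be the set of all $g$ with $\|g\|_{H^1}\le2A$ which, if $\mu_2=1$, also satisfy
\[
\mH^*(g)\le E_*,\qquad\|g\|_\tbs\le\|W\|_\tbs,\qquad g\text{ is radial when }d=3.
\]
The first two conditions imply $\|\nabla g\|_2^2=2\mH^*(g)+\frac2\tbs\|g\|_\tbs^\tbs<\|\nabla W\|_2^2$. Hence Theorem \ref{pure}(ii) provides one constant $L_2$ for all $g\in\mG$.

\begin{lemma}\label{ec comparison}
There is $\vare>0$ such that, for $I=[t_0,t_1]\subset I_{\max}$ and $g\in\mG$,
\[
\|u\|_{L^p_{t,x}(I)}\le\vare\quad\text{and}\quad[u(t_0)-g]_{t_1-t_0}\le\vare\qquad\text{imply}\qquad\|u\|_{L^q_{t,x}(I)}\le L_2+1.
\]
\end{lemma}

\begin{proof}
Let $\vare\le1$, and suppose that $\|u\|_{L^q_{t,x}(J)}\le L_2+1$ on some $J=[t_0,\tau]\subset I$. Lemma \ref{persistence} gives $\|\nabla u\|_{X(J)}\lesssim1$. The function $u$ solves \eqref{ec} with error $e=-\mu_1|u|^{\frac4d}u$, and by H\"older
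\[
\|\nabla e\|_{L^2_tL_x^{2d/(d+2)}(J)}\lesssim\|u\|_{L^p_{t,x}(J)}^{\frac4d}\|\nabla u\|_{X(J)}\lesssim\vare^{\frac4d}.
\]
For small $\vare$, Lemma \ref{stability} and Theorem \ref{pure}(ii) yield $\|u\|_{L^q_{t,x}(J)}\le L_2+\frac12$. This norm is continuous in $\tau$ and vanishes at $\tau=t_0$, so the bound extends to $I$.
\end{proof}

In the focusing-focusing regime $\mH^*(u(t))$ is larger than $E$, so $u(t)$ itself need not belong to $\mG$. This is why we allowed $g\ne u(t_0)$.

\begin{proposition}\label{global}
In all cases of Theorem \ref{main}, the solution $u$ is global.
\end{proposition}

\begin{proof}
Suppose that $T:=T_{\max}<\infty$. By \eqref{holder}, $u(t)$ converges in $L^2$ to some $\phi$ as $t\uparrow T$. The convergence also holds weakly in $H^1$ and strongly in $L^p$. Thus $\phi\in\mB$, $\|\phi\|_{H^1}\le A$, and $\phi$ is radial if $u$ is. Choose $t_n\uparrow T$ with $u(t_n)\to\phi$ a.e., and put $g_n:=u(t_n)-\phi$.

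We claim that $g_n\in\mG$ for large $n$. This is clear if $\mu_2=-1$. If $\mu_2=1$, then $\mH(\phi)\ge\frac12\mK(\phi)\ge0$ by \eqref{identities} and Lemma \ref{trapping}(i). Weak convergence and the Brezis--Lieb lemma \cite{BL} give
\begin{align*}
\|g_n\|_\tbs^\tbs&=\|u(t_n)\|_\tbs^\tbs-\|\phi\|_\tbs^\tbs+o(1)\le dE+o(1),\\
\mH^*(g_n)&=E-\mH(\phi)+o(1)\le E+o(1).
\end{align*}
Since $E<E_*$ and $dE<\|W\|_\tbs^\tbs$, the claim follows.

Moreover, $\|u\|_{L^p_{t,x}([t_n,T))}\lesssim(T-t_n)^{\frac1p}\to0$ and $[u(t_n)-g_n]_{T-t_n}=[\phi]_{T-t_n}\to0$. For a fixed large $n$, Lemma \ref{ec comparison} therefore applies on $[t_n,\tau]$ for every $\tau<T$. Hence $u\in S([t_n,T))$, which contradicts Lemma \ref{persistence}.
\end{proof}

The large mass case is now settled, and we exclude it for the rest of the paper.

\subsection{The mass-critical comparison}

We use a standard inequality in the spirit of Lions \cite{Lions}: for $r\in\{2,p\}$,
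\begin{equation}\label{lions}
\|u(t)\|_{rp/2}^{rp/2}\lesssim\Lambda(t)^{\frac{2r}d}\big(\|u(t)\|_r^r+\|\nabla u(t)\|_r^r\big).
\end{equation}
To see it, apply the Gagliardo--Nirenberg inequality $\|f\|_{L^{rp/2}(B)}^{rp/2}\lesssim\|f\|_{L^2(B)}^{2r/d}\|f\|_{W^{1,r}(B)}^r$ on unit balls $B$, and sum over a covering of $\R^d$ with bounded overlap.

\begin{proposition}\label{propA}
There are $\eta,L>0$ such that $\|u\|_{S(I)}\le L$ for every interval $I$ on which $\Lambda\le\eta$.
\end{proposition}

\begin{proof}
We may assume that $I=[t_0,t_1]$ is compact. By \eqref{lions} with $r=2$, we have $\|u(t)\|_p^p\lesssim\eta^{\frac4d}$ on $I$. If $\mu_2=1$ and $\eta$ is small, this gives
\[
\mH^*(u(t))=E+\frac{\mu_1}p\|u(t)\|_p^p\le E_*.
\]
Together with Lemma \ref{trapping}(ii), we conclude that $u(t)\in\mG$ for all $t\in I$.

Let $v$ solve \eqref{mc} with $v(t_0)=u(t_0)$, so that $\|v\|_{L^p_{t,x}(\R)}\le L_1$ by Theorem \ref{pure}(i). Suppose that on some $J=[t_0,\tau]\subset I$ we have
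\begin{equation}\label{bootstrap}
\|u\|_{L^p_{t,x}(J)}\le L_1+1.
\end{equation}

\emph{Step 1: Bounds at the $\dot H^1$ level.} Divide $J$ into at most $1+((L_1+1)/\vare)^p$ intervals on which the $L^p_{t,x}$-norm of $u$ is at most $\vare$. On each of them apply Lemma \ref{ec comparison}, taking for $g$ the value of $u$ at the left endpoint. Summing and using Lemma \ref{persistence}, we get
\begin{equation}\label{step1}
\|u\|_{S(J)}+\|\nabla u\|_{L^p_{t,x}(J)}\le L,
\end{equation}
where $L$ is independent of $\eta$ and $J$.

\emph{Step 2: Smallness of the energy-critical term.} Integrating \eqref{lions} with $r=p$ over $J$ and using \eqref{step1} gives $\|u\|_{L^{p^2/2}_{t,x}(J)}^{p^2/2}\lesssim\eta^{\frac{2p}d}$. The exponent
\[
r_0:=\frac{d+2}{d-2}\,p'=\frac{2(d+2)^2}{(d-2)(d+4)}
\]
satisfies $p<r_0<q$. So it lies either in $(p,p^2/2]$ or in $(p^2/2,q)$. In both cases, interpolation with \eqref{step1} yields $\gamma=\gamma(d)>0$ such that
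\begin{equation}\label{step2}
\big\||u|^{\frac4{d-2}}u\big\|_{L^{p'}_{t,x}(J)}=\|u\|_{L^{r_0}_{t,x}(J)}^{\frac{d+2}{d-2}}\lesssim\eta^\gamma.
\end{equation}

\emph{Step 3: Conclusion.} Apply Lemma \ref{gronwall} to $w:=u-v$ with
\[
h(t):=i\mu_2\int_{t_0}^te^{i(t-s)\Delta}\big(|u|^{\frac4{d-2}}u\big)(s)\,ds,\qquad
G:=i\mu_1\big(|u|^{\frac4d}u-|v|^{\frac4d}v\big),
\]
and $V:=C(|u|^{\frac4d}+|v|^{\frac4d})$. By Strichartz and \eqref{step2}, $\|u-v\|_{L^p_{t,x}(J)}\lesssim\eta^\gamma$. For small $\eta$ this improves \eqref{bootstrap} to $\|u\|_{L^p_{t,x}(J)}\le L_1+\frac12$. By continuity in $\tau$, \eqref{bootstrap} holds with $J=I$, and hence so does \eqref{step1}.
\end{proof}

\section{Interaction Morawetz estimate}\label{sec mor}

\begin{proposition}\label{propB}
We have $\displaystyle\lim_{T\to\infty}\frac1T\int_0^T\Lambda(t)^4\,dt=0$.
\end{proposition}

\begin{proof}
Let $\psi$ be smooth and nondecreasing on $[0,\infty)$, with $\psi(r)=r$ on $[0,2]$ and $\psi$ constant on $[3,\infty)$. For $R\ge2$ put $a(x):=R^2\int_0^{|x|/R}\psi(r)\,dr$. The eigenvalues of $\nabla^2a$ are $\psi'(r)$ and $\psi(r)/r$, where $r=|x|/R$. Thus $a$ is even and convex, and
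\begin{equation}\label{weight}
\nabla^2a=\mathrm{Id}\ \text{ for }|x|\le2R,\qquad|\nabla a|\lesssim R,\qquad|\nabla^2a|\lesssim\frac R{|x|},\qquad|\Delta^2a|\lesssim R^{-2}.
\end{equation}
Write
\[
f:=|u|,\qquad\rho:=f^2,\qquad j:=\mathrm{Im}(\bar u\nabla u),\qquad\Phi(f):=\mu_1\tfrac d{d+2}f^p+\mu_2f^\tbs,
\]
and define
\[
z_R(t):=\iint\nabla a(x-y)\cdot j(t,x)\,\rho(t,y)\,dx\,dy.
\]
By Lemma \ref{trapping}, $|z_R(t)|\lesssim R$. Below, repeated indices are summed and $a_{kl}:=\pt_k\pt_la$.

\emph{Step 1: Reduction to $|u|$.} The local conservation laws are
\[
\pt_t\rho=-2\pt_kj_k,\qquad
\pt_tj_k=-2\pt_l\,\mathrm{Re}(\pt_k\bar u\,\pt_lu)+\tfrac12\pt_k\Delta\rho+\tfrac2d\pt_k\Phi(f).
\]
They give
\begin{align}
z_R'={}&2\iint a_{kl}(x-y)\big[\mathrm{Re}(\pt_k\bar u\,\pt_lu)(x)\rho(y)-j_k(x)j_l(y)\big]\,dx\,dy\nonumber\\
&-\iint\Big[\tfrac2d\Delta a(x-y)\Phi(f(x))+\tfrac12\Delta^2a(x-y)\rho(x)\Big]\rho(y)\,dx\,dy.\label{identity}
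\end{align}
The computation is justified by mollifying $u$ in $x$. Indeed, $\nabla a$ and its derivatives are bounded, and locally in time $u,\nabla u\in C_tL^2_x\cap L^p_{t,x}$ and $F(u),\nabla F(u)\in L^{p'}_{t,x}$.

Let $w:=j/f$ where $u\ne0$, and $w:=0$ elsewhere. On $\{u\ne0\}$ we have $\nabla u=\frac u{|u|}(\nabla f+iw)$, while $\nabla u=\nabla f=0$ a.e.\ on $\{u=0\}$. Hence
\[
\mathrm{Re}(\pt_k\bar u\,\pt_lu)=\pt_kf\,\pt_lf+w_kw_l,\qquad j=fw.
\]
After symmetrizing in $x$ and $y$, the terms of \eqref{identity} that contain $w$ add up to
\[
\iint a_{kl}(x-y)\zeta_k\zeta_l\,dx\,dy\ge0,\qquad\zeta:=f(y)w(x)-f(x)w(y).
\]
Therefore $z_R'\ge\int D(y)\rho(y)\,dy$, where
\[
D(y):=\int\Big[2a_{kl}(x-y)\pt_kf\,\pt_lf-\tfrac2d\Delta a(x-y)\Phi(f)-\tfrac12\Delta^2a(x-y)f^2\Big]\,dx.
\]

\emph{Step 2: Coercivity.} Put $U:=f^p+f^\tbs$ and
\[
\mathcal E_R(y):=R^{-2}+\int_{|x-y|>R}\frac R{|x-y|}\,U(x)\,dx.
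\]
By \eqref{weight} and the convexity of $a$,
\[
D(y)\ge2\int_{|x-y|\le2R}\big(|\nabla f|^2-\Phi(f)\big)\,dx-C\mathcal E_R(y).
\]
Let $0\le\chi\le1$ be a smooth cut-off that equals $1$ on $B_R(y)$, is supported in $B_{2R}(y)$ and satisfies $|\Delta\chi|\lesssim R^{-2}$. Integrating by parts,
\[
\mK(\chi f)=\int\big(\chi^2|\nabla f|^2-\chi\Delta\chi\,f^2-\Phi(\chi f)\big)\,dx\le\int_{|x-y|\le2R}\big(|\nabla f|^2-\Phi(f)\big)\,dx+C\mathcal E_R(y).
\]
Since $\chi f\in\mB$ and $R\ge2$, Lemma \ref{trapping}(i), Sobolev and H\"older give
\[
\mK(\chi f)\gtrsim\|\chi f\|_\tbs^2\gtrsim\int_{|x-y|\le2}\rho(x)\,dx.
\]
Finally, $\iint_{|x-y|\le2}\rho(x)\rho(y)\,dx\,dy\ge\Lambda^4$, because a unit ball has diameter $2$. We have shown that, with constants $c_0,C>0$ independent of $R$ and $t$,
\begin{equation}\label{one radius}
c_0\Lambda(t)^4\le z_R'(t)+C\int\mathcal E_R(y)\rho(y)\,dy.
\end{equation}

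\emph{Step 3: Summation over the radius.} The sum of $R/|x-y|$ over all dyadic $R<|x-y|$ is at most $2$. Hence
\[
\sum_{k\ge1}\mathcal E_{2^k}(y)\le1+2\int U\,dx\lesssim1
\]
uniformly in $t$ and $y$. Summing \eqref{one radius} over $R=2,4,\dots,2^n$ and integrating over $[0,T]$, we obtain
\[
n\int_0^T\Lambda(t)^4\,dt\lesssim2^n+T.
\]
Divide by $nT$, and let first $T\to\infty$ and then $n\to\infty$.
\end{proof}

\section{Extinction of weak limits and proof of the main theorem}\label{sec end}

\begin{proposition}\label{propC}
Let $0\le a_n<b_n$ satisfy $b_n-a_n\to\infty$ and $\sup_n\|u\|_{S([a_n,b_n])}<\infty$. Then $\Lambda(b_n)\to0$.
\end{proposition}

\begin{proof}
Suppose not. After passing to a subsequence, there are $x_n\in\R^d$ such that the functions
\[
u_n(t,x):=u(t+b_n,x+x_n)
\]
satisfy $\inf_n\|u_n(0)\|_{L^2(B_1(0))}>0$. By Lemma \ref{trapping}(ii), \eqref{holder} and the theorems of Rellich and Arzel\`a--Ascoli, a further subsequence converges to some $v\in L^\infty_tH^1_x$, in $C([-T,T];L^2(B_T(0)))$ for every $T$ and almost everywhere. In particular $v(0)\ne0$. By Fatou's lemma, $v\in S((-\infty,0])$.

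We pass to the limit in Duhamel's formula, started at the initial time of $u$. For $t\le0$, a Schwartz function $\varphi$ and large $n$, it reads
\begin{equation}\label{duhamel}
\la u_n(t),\varphi\ra=\big\la e^{i(t+b_n)\Delta}u_0(\cdot+x_n),\varphi\big\ra+i\int_{-b_n}^t\big\la F(u_n(s)),e^{i(s-t)\Delta}\varphi\big\ra\,ds.
\end{equation}
Since $b_n\to\infty$, the first term on the right tends to zero. This follows from the dispersive estimate when $u_0\in L^1\cap L^2$, and by approximation in $L^2$ in general.

For the integral, let $r:=\frac{2d}{d+3}\ge1$. Both $r(1+\frac4d)$ and $r(1+\frac4{d-2})$ lie in $(2,\tbs)$. Hence $F(u_n(s))$ is bounded in $L^r$ uniformly in $n$ and $s$, and it converges to $F(v(s))$ in $L^r_{\rm loc}$ for every $s$. Moreover,
\[
\|e^{i(s-t)\Delta}\varphi\|_{r'}\lesssim_\varphi(1+|t-s|)^{-\frac32},
\]
which is integrable in $s$. By dominated convergence, \eqref{duhamel} becomes
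\[
v(t)=i\int_{-\infty}^te^{i(t-s)\Delta}F(v(s))\,ds,\qquad t\le0,
\]
in the sense of distributions.

Now $|F(v)|\le V|v|$ with $V:=|v|^{\frac4d}+|v|^{\frac4{d-2}}$, and $V\in L^{(d+2)/2}_{t,x}((-\infty,0])$ by \eqref{potential}. Thus $F(v)\in L^{p'}_{t,x}((-\infty,0])$, and by Strichartz the integral converges in $L^2$. Lemma \ref{gronwall} with $t_0=-\infty$ and $h=0$ gives $v=0$ a.e.\ on $(-\infty,0]\times\R^d$. As $v$ is continuous in time with values in $L^2_{\rm loc}$, we get $v(0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Global existence is Proposition \ref{global}. To prove scattering, let $\eta$ be given by Proposition \ref{propA} and consider the closed set
\[
\Sigma:=\{t\ge0:\Lambda(t)\ge\eta\}.
\]
Suppose that $\Sigma$ is unbounded. By \eqref{holder}, there is $\tau>0$ such that $\Lambda\ge\eta/2$ on $[t,t+\tau]$ for all $t\in\Sigma$. If $\Sigma$ met every subinterval of $[0,\infty)$ of some fixed length $\ell$, we would have
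\[
\liminf_{T\to\infty}\frac1T\int_0^T\Lambda(t)^4\,dt\ge\frac\tau{\ell+\tau}\Big(\frac\eta2\Big)^4,
\]
contrary to Proposition \ref{propB}. So for every $n$ there is an interval $[a_n,a_n+n]\subset[0,\infty)$ disjoint from $\Sigma$. Let $b_n$ be the first point of $\Sigma$ after $a_n$. Then
\[
b_n-a_n>n,\qquad\Lambda\le\eta\ \text{ on }[a_n,b_n],\qquad\Lambda(b_n)=\eta.
\]
Proposition \ref{propA} gives $\|u\|_{S([a_n,b_n])}\le L$, and Proposition \ref{propC} then gives $\Lambda(b_n)\to0$. This is a contradiction.

Hence $\Sigma$ is bounded, and $\Lambda\le\eta$ on some half-line $[t_0,\infty)$. By Proposition \ref{propA}, $u\in S([t_0,\infty))$, and by Lemma \ref{persistence}, $u$ scatters forward in time. The negative time direction follows by time reversal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMZ}
{\sc Ardila, A.~H., Ma, Z., Murphy, J., and Zheng, J.}
Threshold dynamics for the $4d$ mass-energy double critical NLS. arXiv:2605.20715.

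\bibitem{BDF}
{\sc Bellazzini, J., Dinh, V.~D., and Forcella, L.}
Scattering for non-radial 3D NLS with combined nonlinearities: the interaction Morawetz approach. arXiv:2209.01600.

\bibitem{BL}
{\sc Brezis, H., and Lieb, E.}
A relation between pointwise convergence of functions and convergence of functionals. {\em Proc. Amer. Math. Soc. 88} (1983), 486--490.

\bibitem{Cazenave}
{\sc Cazenave, T.}
{\em Semilinear Schr\"odinger equations}. Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CMZ}
{\sc Cheng, X., Miao, C., and Zhao, L.}
Global well-posedness and scattering for nonlinear Schr\"odinger equations with combined nonlinearities in the radial case. {\em J. Differential Equations 261} (2016), 2881--2934.

\bibitem{CKSTT04}
{\sc Colliander, J., Keel, M., Staffilani, G., Takaoka, H., and Tao, T.}
Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$. {\em Comm. Pure Appl. Math. 57} (2004), 987--1014.

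\bibitem{CKSTT08}
{\sc Colliander, J., Keel, M., Staffilani, G., Takaoka, H., and Tao, T.}
Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$. {\em Ann. of Math. (2) 167} (2008), 767--865.

\bibitem{Dodson12}
{\sc Dodson, B.}
Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$. {\em J. Amer. Math. Soc. 25} (2012), 429--463.

\bibitem{Dodson15}
{\sc Dodson, B.}
Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state. {\em Adv. Math. 285} (2015), 1589--1618.

\bibitem{Dodson19}
{\sc Dodson, B.}
Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$. {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4) 52} (2019), 139--180.

\bibitem{DM}
{\sc Dodson, B., and Murphy, J.}
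A new proof of scattering below the ground state for the non-radial focusing NLS. {\em Math. Res. Lett. 25} (2018), 1805--1825.

\bibitem{DuyMerle}
{\sc Duyckaerts, T., and Merle, F.}
Scattering norm estimate near the threshold for energy-critical focusing semilinear wave equation. {\em Indiana Univ. Math. J. 58} (2009); arXiv:0807.2916.

\bibitem{KM}
{\sc Kenig, C.~E., and Merle, F.}
Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case. {\em Invent. Math. 166} (2006), 645--675.

\bibitem{KV}
{\sc Killip, R., and Visan, M.}
The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher. {\em Amer. J. Math. 132} (2010), 361--424.

\bibitem{Lions}
{\sc Lions, P.-L.}
The concentration-compactness principle in the calculus of variations. The locally compact case, part 2. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1} (1984), 223--283.

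\bibitem{Luo}
{\sc Luo, Y.}
On sharp scattering threshold for the mass-energy double critical NLS via double track profile decomposition. arXiv:2108.00915.

\bibitem{LuoRadial}
{\sc Luo, Y.}
Scattering threshold for radial defocusing-focusing mass-energy double critical nonlinear Schr\"odinger equation in $d\ge5$. arXiv:2106.06993.

\bibitem{PV}
{\sc Planchon, F., and Vega, L.}
Bilinear virial identities and applications. {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42} (2009), 261--290.

\bibitem{RV}
{\sc Ryckman, E., and Visan, M.}
Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$. {\em Amer. J. Math. 129} (2007), 1--60.

\bibitem{Soave}
{\sc Soave, N.}
Normalized ground states for the NLS equation with combined nonlinearities: the Sobolev critical case. {\em J. Funct. Anal. 279} (2020), 108610.

\bibitem{SuZhao}
{\sc Su, Q., and Zhao, Z.}
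Scattering below the ground state for the three-dimensional focusing energy-critical NLS. arXiv:2609.30228.

\bibitem{Talenti}
{\sc Talenti, G.}
Best constant in Sobolev inequality. {\em Ann. Mat. Pura Appl. (4) 110} (1976), 353--372.

\bibitem{Tao}
{\sc Tao, T.}
A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations. {\em Dyn. Partial Differ. Equ. 4} (2007), 1--53.

\bibitem{TV}
{\sc Tao, T., and Visan, M.}
Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions. {\em Electron. J. Differential Equations 2005}, No.~118, 1--28.

\bibitem{TVZ}
{\sc Tao, T., Visan, M., and Zhang, X.}
The nonlinear Schr\"odinger equation with combined power-type nonlinearities. {\em Comm. Partial Differential Equations 32} (2007), 1281--1343.

\bibitem{TVZmin}
{\sc Tao, T., Visan, M., and Zhang, X.}
Minimal-mass blowup solutions of the mass-critical NLS. {\em Forum Math. 20} (2008), 881--919.

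\bibitem{Visan}
{\sc Visan, M.}
The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions. {\em Duke Math. J. 138} (2007), 281--374.

\bibitem{Weinstein}
{\sc Weinstein, M.~I.}
Nonlinear Schr\"odinger equations and sharp interpolation estimates. {\em Comm. Math. Phys. 87} (1982/83), 567--576.

\bibitem{XZ}
{\sc Xu, C., and Zhao, T.}
A new proof of scattering theory for the 3d radial NLS with combined terms. arXiv:1811.09768.

\bibitem{Zhang}
{\sc Zhang, X.}
On the Cauchy problem of 3-D energy-critical Schr\"odinger equations with subcritical perturbations. {\em J. Differential Equations 230} (2006), 422--445.

\end{thebibliography}
\end{document}
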